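\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\bQ}{\overline{Q}}

\title{A Short Proof of Second-Order Bounds for\\ Prediction with Expert Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cesa-Bianchi, Mansour, and Stoltz proved that a self-tuned weighted majority
forecaster has regret at most $4\sqrt{V_n\ln N}+4E\ln N+6E$, where $N$ is the
number of actions, $V_n$ is the forecaster's cumulative variance, and $E$ is the
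unknown range of the payoffs. We prove this theorem, for the same forecaster and
with slightly smaller constants, by a single induction showing that a sum of $N$
exponentials never exceeds $eN$. The induction step uses convexity to charge each
round at the learning rate computed \emph{after} that round, so that a jump in the
payoff range needs no separate treatment. The same step yields their bound in
terms of squared payoffs, in a sharper form, for a forecaster that never restarts.
\end{abstract}

\section{Introduction}

In the decision-theoretic version of prediction with expert advice \citep{FS97},
a forecaster spreads a unit of mass over $N$ actions, sees the payoff of each, and
collects the corresponding average. Its regret after $n$ rounds is the amount by
which it trails the best action. \citet{CMS07}, henceforth CMS, showed that the
regret can be controlled by second-order quantities when the payoffs are arbitrary
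real numbers about which nothing is known in advance. Their main theorem
(Theorem~6 there; we follow the numbering of the arXiv version) bounds the regret
of the weighted majority forecaster of \citet{LW94}, suitably tuned, in terms of
the variance of the payoffs under the forecaster's own distributions.

The difficulty of this theorem is one of timing. The learning rate $\eta_t$ of
round $t$ is fixed before the payoffs of that round are seen, and it may turn out
to be far too large for them. The second-order expansion of the exponential then
fails. Even when it holds, the sum that it produces is off by one index from a
telescoping sum. CMS therefore set aside the rounds in which the estimated range
changes, cut the remaining rounds into regimes, and split each regime at a
threshold time. This comes on top of a general lemma on time-varying rates, which
rests in turn on an entropy inequality.

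The simplest proof of such a bound that we know of is the analysis of AdaHedge by
\citet{REGK14}. It eases the difficulty by changing the learning rate, so it does
not cover the forecaster of CMS.

In this paper we keep the forecaster and reorder the analysis. We first lower the
rate from $\eta_t$ to $\eta_{t+1}$, and only then add the payoffs of round $t$.
Since $\eta_{t+1}$ was computed from those payoffs, the expansion is always valid
and the sum always telescopes. One application of convexity shows that the
reordering costs no more than replacing $\ln N$ by $1+\ln N$.

\section{Overview of the results}
\label{s:overview}

There are $N\ge2$ actions. In round $t$ the forecaster chooses probabilities
$p_{1,t},\dots,p_{N,t}$, observes payoffs $x_{1,t},\dots,x_{N,t}\in\R$, and
receives $\hx_t=\sum_i p_{i,t}x_{i,t}$. We write
\[
X_{i,t}=\sum_{s\le t}x_{i,s},\qquad \hX_t=\sum_{s\le t}\hx_s,\qquad
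X_t^*=\max_i X_{i,t},
\]
with empty sums equal to zero. The regret is $X_n^*-\hX_n$. The centered payoffs,
their variance, and the cumulative variance are
\[
r_{i,t}=x_{i,t}-\hx_t,\qquad v_t=\sum_{i=1}^N p_{i,t}r_{i,t}^2,\qquad
V_t=\sum_{s\le t}v_s .
\]
The range of round $t$ is $E_t=\max_{i,j}|x_{i,t}-x_{j,t}|$, so that
$|r_{i,t}|\le E_t$. Finally, $E=\max_{t\le n}E_t$.

\subsection{Bounds in terms of the variance}

Weighted majority starts from the uniform distribution and then plays
$p_{i,t}\propto e^{\eta_tX_{i,t-1}}$. Let $\hE_t$ be the smallest number $2^k$,
$k\in\mathbb{Z}$, that is at least $\max_{s\le t}E_s$. The tuning of CMS is
\begin{equation}
\label{eq:rate}
\eta_{t+1}=\min\left\{\frac1{\hE_t},\;C\sqrt{\frac{\ln N}{V_t}}\right\},
\qquad C=\sqrt{\frac{2(\sqrt2-1)}{e-2}}\approx1.074,
\end{equation}
and their Theorem~6 states that, for all payoff sequences and all $n\ge1$,
\begin{equation}
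\label{eq:cms6}
\hX_n-X_n^*\ge-4\sqrt{V_n\ln N}-4E\ln N-6E .
\end{equation}
Theorem~\ref{th:var} below proves~\eqref{eq:cms6} for this forecaster, with the
constants $4,4,6$ lowered to $3.85,2,2$.

Better leading constants are known, and we do not compete with them.
\citet[Remark~2.2]{Ger11} obtains about $2.63$ for the same forecaster, as
reported by \citet{REGK14}. AdaHedge has regret at most
$2\sqrt{V_n\ln N}+\frac43E\ln N+2E$. Its analysis splits the regret into a
mix-loss regret and a cumulative mixability gap. It bounds the first through the
monotonicity of the mix loss in the learning rate. For the second, it telescopes
the square of the gap, applies a rearranged form of Bernstein's bound, and solves a
quadratic inequality. Our proof needs none of these steps: it consists of
Lemma~\ref{lm:step}, the inequality $e^a\le1+a+(e-2)a^2$, and one telescoping sum.

\citet{OH21} develop the tuning of AdaHedge into a general theory. The recent
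second-order bounds of \citet{FHPQW26} and \citet{Luo26} concern other
forecasters and other notions of variance.

\subsection{Bounds in terms of squared payoffs}

Let $Q_{i,t}=\sum_{s\le t}x_{i,s}^2$. Let $Q_t^*$ be the least value of $Q_{k,t}$
among the actions $k$ with $X_{k,t}=X_t^*$, and put $\bQ_t=\max_{s\le t}Q_s^*$.
Let $M_t=\max_{s\le t}\max_i|x_{i,s}|$ and $M=M_n$, and let $\hM_t$ be $M_t$
rounded up to a power of two. The other principal result of CMS, their Theorem~4,
is stated for a forecaster {\tt prod-MQ} built on two nested doubling tricks. With
$q=\max\{1,\max_{s\le n}Q_s^*/\hM_s^2\}$, it reads
\begin{equation}
\label{eq:cms4}
\hX_n-X_n^*\ge-32M\sqrt{q\ln N}-22M(1+\ln N)-2M\log_2n
-4M\left\lceil\tfrac12\log_2\ln N\right\rceil .
\end{equation}
Theorem~\ref{th:sq} gives a stronger bound for a different forecaster, which never
restarts. The change of forecaster cannot be avoided: as printed,
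\eqref{eq:cms4} fails for {\tt prod-MQ} when $N$ is very large
(Proposition~\ref{pr:counter}).

\subsection{Origin of the ingredients}

Handling a decreasing rate by raising the weights to the power
$\eta_{t+1}/\eta_t$ is a known device; see \citet{KV05}, \citet{GO07}, and
\citet{Che10}. The convexity inequality used in Lemma~\ref{lm:step} also underlies
the online correction of \citet{OLL17}, and \citet{GSE14} bound a sum of weights
with a close relative of it. Shrinking the payoffs of a round by the ratio of the
old scale to the new one is the clipping idea of \citet{Cut19}, brought to the
expert setting by \citet{MKE19}. There the forecaster is fed the modified payoffs,
whereas here the shrinking takes place only in the analysis. The quadratic bounds
on the exponential are those used by CMS, and the bound on $\sum_tv_t/\sqrt{V_t}$
is from \citet{ACG02}; all are reproved below. Weights with a quadratic penalty in
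the exponent appear in \citet{HK08}, who tune them by a doubling trick, and in
\citet{KE15}.

What we have not found in earlier work is the use of this convexity inequality to
evaluate round $t$ at the rate $\eta_{t+1}$, and the two inductions that result.

\section{The variance bound for weighted majority}
\label{s:var}

Both theorems come from the following observation. In the applications, $u_i$ is
the logarithm of a weight, $\theta$ reflects the decrease of the learning rate,
and $z_i$ is the contribution of the new round.

\begin{lemma}
\label{lm:step}
Let $u,z\in\R^N$, let $\theta\in[0,1]$, and put $p_i=e^{u_i}/\sum_je^{u_j}$.
Suppose that $\max_iz_i\le1$ and $\sum_ip_ie^{z_i}\le1$. Then
\[
\sum_{i=1}^Ne^{u_i}\le eN\qquad\text{implies}\qquad
\sum_{i=1}^Ne^{\theta u_i+z_i}\le eN .
\]
\end{lemma}

\begin{proof}
By convexity, $e^{\theta u_i}\le\theta e^{u_i}+1-\theta$. Hence
\[
\sum_ie^{\theta u_i+z_i}
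\le\theta\Bigl(\sum_je^{u_j}\Bigr)\Bigl(\sum_ip_ie^{z_i}\Bigr)
+(1-\theta)\sum_ie^{z_i}
\le\theta\,eN+(1-\theta)\,eN .\qedhere
\]
\end{proof}

\subsection{Unknown payoff range}

As long as all actions have received identical payoffs, \eqref{eq:rate} is
undefined, but every rate gives the uniform distribution. Such initial rounds
affect neither the later distributions nor the regret, $V_n$, or $E$. We discard
them, so that $E_1>0$ and $V_1>0$. We also set $\eta_1=\eta_2$. The sequence
$(\eta_t)$ is then positive, finite, and nonincreasing.

\begin{theorem}
\label{th:var}
For every sequence of real payoffs and every $n\ge1$, weighted majority with the
learning rate~\eqref{eq:rate} satisfies
\[
\hX_n-X_n^*\ge-3.85\sqrt{V_n\ln N}-2E\ln N-2E .
\]
\end{theorem}

\begin{proof}
Let $\kappa=e-2$. For $|a|\le1$ we have $e^a\le1+a+\kappa a^2$, because
$\sum_{k\ge2}a^k/k!\le a^2\sum_{k\ge2}1/k!$. For $t\ge0$ define
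\[
u_{i,t}=\eta_{t+1}\Bigl(X_{i,t}-\hX_t-\kappa\sum_{s\le t}\eta_{s+1}v_s\Bigr).
\]
Then $u_{i,0}=0$, the forecaster plays $p_{i,t}\propto e^{u_{i,t-1}}$, and
\[
u_{i,t}=\frac{\eta_{t+1}}{\eta_t}\,u_{i,t-1}+z_{i,t},
\qquad\text{where}\quad
z_{i,t}=\eta_{t+1}r_{i,t}-\kappa\,\eta_{t+1}^2v_t .
\]
In every round $|\eta_{t+1}r_{i,t}|\le E_t/\hE_t\le1$. Thus $z_{i,t}\le1$ and,
since $\sum_ip_{i,t}r_{i,t}=0$,
\[
\sum_ip_{i,t}e^{z_{i,t}}
\le\bigl(1+\kappa\,\eta_{t+1}^2v_t\bigr)\,e^{-\kappa\,\eta_{t+1}^2v_t}\le1 .
\]
By Lemma~\ref{lm:step} and induction, $\sum_ie^{u_{i,n}}\le eN$. In particular
$u_{i,n}\le1+\ln N$ for every $i$, that is,
\begin{equation}
\label{eq:master}
X_n^*-\hX_n\le\frac{1+\ln N}{\eta_{n+1}}+\kappa\sum_{t=1}^n\eta_{t+1}v_t .
\end{equation}
Now substitute~\eqref{eq:rate}. As $\hE_n\le2E$ and
$v_t/\sqrt{V_t}\le2\bigl(\sqrt{V_t}-\sqrt{V_{t-1}}\bigr)$, we have
\[
\frac1{\eta_{n+1}}\le2E+\frac1C\sqrt{\frac{V_n}{\ln N}}
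\qquad\text{and}\qquad
\sum_{t=1}^n\eta_{t+1}v_t\le2C\sqrt{V_n\ln N}.
\]
The regret is therefore at most
\[
2E(1+\ln N)+\left(\frac{1+1/\ln N}{C}+2\kappa C\right)\sqrt{V_n\ln N},
\]
and for $N\ge2$ the bracket is below
$2.45/1.07+2\cdot0.72\cdot1.08<3.85$.
\end{proof}

\subsection{Other learning rates}

The derivation of~\eqref{eq:master} uses only that the rates are positive and
nonincreasing and that $\eta_{t+1}E_t\le1$. This has two immediate consequences.

\begin{remark}
If a bound $E$ on the ranges is known and replaces $\hE_t$ in~\eqref{eq:rate},
the remainder term becomes $E(1+\ln N)$. This is at most $2E\ln N+E/2$, so
Theorem~5 of CMS follows as well.
\end{remark}

\begin{remark}
The rounding to powers of two plays no role. With
\[
\eta_{t+1}=\min\left\{\frac1{\max_{s\le t}E_s},\;
\sqrt{\frac{1+\ln N}{2\kappa V_t}}\right\},
\]
the same substitution in~\eqref{eq:master} bounds the regret by
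$2.4\sqrt{V_n(1+\ln N)}+E(1+\ln N)$.
\end{remark}

\section{Squared payoffs without restarts}
\label{s:sq}

The {\tt prod} forecaster of CMS multiplies the weight of action $i$ by
$1+\eta x_{i,t}$. We replace this factor by the lower bound used in its analysis,
\begin{equation}
\label{eq:prod}
e^{a-a^2}\le1+a\qquad\text{for }|a|\le1/2,
\end{equation}
which holds because
$a-\ln(1+a)\le\frac{a^2}2\sum_{k\ge0}|a|^k\le a^2$. The weights then depend on
the past only through $X_{i,t}$, $Q_{i,t}$, and the rate, so the rate can be
changed at any time.

\subsection{Unknown magnitude and unknown quadratic variation}

Consider the forecaster that starts from the uniform distribution and plays
\begin{equation}
\label{eq:sqrule}
p_{i,t+1}\propto\exp\bigl(\eta_{t+1}X_{i,t}-\eta_{t+1}^2Q_{i,t}\bigr),
\qquad
\eta_{t+1}=\min\left\{\frac1{2M_t},\;\sqrt{\frac{\ln N}{\bQ_t}}\right\},
\end{equation}
where the second entry of the minimum is $+\infty$ if $\bQ_t=0$. While all payoffs
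have been zero it remains uniform. We discard those rounds, so that $M_1>0$, and
again set $\eta_1=\eta_2$.

\begin{theorem}
\label{th:sq}
For every sequence of real payoffs and every $n\ge1$, the
forecaster~\eqref{eq:sqrule} satisfies
\[
\hX_n-X_n^*\ge-\max\left\{7\sqrt{\bQ_n\ln N},\;4M(1+2\ln N)\right\}.
\]
\end{theorem}

\begin{proof}
Let $c=1+2\ln N$ and $R_{i,t}=X_{i,t}-\hX_t$. Define
$u_{i,t}=\eta_{t+1}R_{i,t}-\eta_{t+1}^2Q_{i,t}-c$, so that
$p_{i,t}\propto e^{u_{i,t-1}}$. We show by induction on $t\ge0$ that
\begin{equation}
\label{eq:inv}
\sum_ie^{u_{i,t}}\le eN\qquad\text{and}\qquad\eta_{t+1}\max_iR_{i,t}\le2c .
\end{equation}
Both claims are clear for $t=0$. Assume them at time $t-1$, and put
\[
\theta=\eta_{t+1}/\eta_t\in(0,1],\qquad
z_{i,t}=\eta_{t+1}r_{i,t}-\eta_{t+1}^2x_{i,t}^2 .
\]
Expanding the definitions gives
\[
u_{i,t}=\theta^2u_{i,t-1}+z_{i,t}
+(1-\theta)\bigl(\theta\,\eta_tR_{i,t-1}-(1+\theta)c\bigr)
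\le\theta^2u_{i,t-1}+z_{i,t},
\]
since $\theta\,\eta_tR_{i,t-1}\le2\theta c\le(1+\theta)c$. Moreover
$z_{i,t}\le2\eta_{t+1}M_t\le1$, and~\eqref{eq:prod} with $a=\eta_{t+1}x_{i,t}$
gives
\[
\sum_ip_{i,t}e^{z_{i,t}}\le\bigl(1+\eta_{t+1}\hx_t\bigr)\,e^{-\eta_{t+1}\hx_t}\le1 .
\]
Lemma~\ref{lm:step}, applied with $\theta^2$, yields the first claim at time $t$.
For the second, take a best action $k$ at time $t$ with $Q_{k,t}=Q_t^*$. Then
\[
\eta_{t+1}\max_iR_{i,t}=u_{k,t}+\eta_{t+1}^2Q_t^*+c\le(1+\ln N)+\ln N+c=2c .
\]
This proves~\eqref{eq:inv}. The regret is thus at most $2c/\eta_{n+1}$, and the
theorem follows from~\eqref{eq:sqrule} and $4+2/\ln2<7$.
\end{proof}

Since $\hM_s\le2M$ for $s\le n$, we have $\bQ_n\le4M^2q$. The regret
of~\eqref{eq:sqrule} is therefore at most $14M\sqrt{q\ln N}+8M\ln N+4M$. This
implies the bound~\eqref{eq:cms4}, whose last two terms are not needed.

The corresponding statement for {\tt prod-MQ} needs a correction. In the proof
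given by CMS, the term $4M\lceil\frac12\log_2\ln N\rceil$ carries a factor $\ln N$
that is absent from~\eqref{eq:cms4}. This factor cannot simply be dropped.

\begin{proposition}
\label{pr:counter}
There are $N$, $n$, and a sequence of payoffs in $\{-1,0\}$ on which
{\tt prod-MQ} violates~\eqref{eq:cms4}.
\end{proposition}

The example is given in the Appendix.

\subsection{Translated payoffs}

Following Section~5 of CMS, we may feed the forecaster the payoffs $r_{i,t}$ in
place of $x_{i,t}$. This changes neither the regret nor the set of best actions,
and $|r_{i,t}|\le E$. Theorem~\ref{th:sq} then gives a bound that is stable under
both translations and rescalings.

\begin{corollary}
Let $k_s^*$ be any best action at time $s$. When run on the payoffs $r_{i,t}$, the
forecaster~\eqref{eq:sqrule} satisfies, for every payoff sequence and every
$n\ge1$,
\[
\hX_n-X_n^*\ge-\max\left\{7\sqrt{(\ln N)\max_{s\le n}\sum_{t\le s}r_{k_s^*,t}^2},
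\;4E(1+2\ln N)\right\}.
\]
\end{corollary}

\section{Discussion and open problems}

Lemma~\ref{lm:step} divides the weight into two parts. A fraction $\theta$ is
distributed as the forecaster played, and the variance bound applies to it. The
remaining fraction is spread evenly over the actions, and for it the crude bound
$e^{z_i}\le e$ is enough. A large jump in the range merely makes $\theta$ small.
The effect resembles a restart, but it occurs in the analysis only and covers all
rounds with one formula.

CMS asked for incremental versions of their {\tt prod}-type forecasters.
Theorem~\ref{th:sq} provides one, if the factor $e^{a-a^2}$ is accepted in place
of $1+a$. We leave two questions unanswered.
\begin{itemize}
\item[--] Can an induction of this length reach the leading term
$2\sqrt{V_n\ln N}$ of AdaHedge for every $N$? Ours loses through the factor $e$ in
Lemma~\ref{lm:step} and through the constant $e-2$.
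\item[--] Does the argument extend to a separate learning rate for each action?
This seems to be needed in order to replace $\bQ_n$ by the squared payoffs of a
given comparator, as in \citet{GSE14}.
\end{itemize}

\appendix
\section*{Proof of Proposition~\ref{pr:counter}}

On payoffs in $\{-1,0\}$ with a nonzero first vector we have $\hM_t=1$ for all
$t$, and {\tt prod-MQ} reduces to the following rule. It runs in epochs
$s=0,1,\dots$. Epoch $s$ resets all weights to $1$, multiplies the weight of
action $i$ in round $t$ by $1+\min\{1/2,\,2^{-s}\sqrt{\ln N}\}\,x_{i,t}$, and ends
with the first round in which $Q_t^*>4^s$. The distribution played is
proportional to the weights.

Take $N=2^m+1$, with $m$ so large that the minimum equals $1/2$ for
$s=0,\dots,29$. Each of these thirty epochs opens with $m$ rounds in which
action~1 receives $0$ and all other actions receive $-1$. After that, all actions
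receive $-1$ until the epoch ends.

Action~1 is always the unique best action, so $Q_t^*$ counts the rounds of the
second kind. It equals $4^s+1\le4^{s+1}$ at the end of epoch $s$, and hence no
epoch ends during its opening rounds. In opening round $j=0,\dots,m-1$, action~1
has weight $1$ and the other actions have total weight $2^{m-j}\ge2$. The regret
therefore grows by at least $2/3$ in each opening round, and it is unchanged in
the other rounds. After the thirty epochs it is at least $20m$.

At that time $M=1$, $q=4^{29}+1$, and $n=30m+q$. The regret allowed
by~\eqref{eq:cms4} is thus $(22\ln2)\,m+O(\sqrt m)$, which is less than $16m$ for
large $m$. \qed

\end{document}
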